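\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Co}{Co}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Polynomially small perturbations]
{A Short Proof of Relative Asymptotics for Polynomially Small Perturbations of a Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saff and Stylianopoulos showed that a polynomially small (PS) perturbation of a planar
measure preserves the exterior asymptotics of the orthonormal polynomials and, under a
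summability condition, those of the Christoffel functions. We give a short proof of their
theorem. All of its pointwise assertions come from one fact: multiplication by a function
of modulus at most one does not increase an $L^2$ norm. The proof also shows that the
summability condition can be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\mu_0=\mu_1+\mu_2$, where each $\mu_j$ is a finite positive Borel measure with compact
support $S_j\subset\C$, and $S_1$ is an infinite set. We write
$\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$ for the inner product and norm of
$L^2(\mu)$, $\PP_n$ for the polynomials of degree at most $n$, and $\Co$ for the convex
hull. The component of $\Cb\setminus S_1$ that contains $\infty$ is called $\Omega$.

For $\mu=\mu_0$ or $\mu=\mu_1$, orthonormalizing the monomials in $L^2(\mu)$ produces
$$
p_n(\mu,z)=\gamma_n(\mu)z^n+\cdots,\qquad \gamma_n(\mu)>0,\quad n\ge0.
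$$
If $E$ is a finite-dimensional space of polynomials and $\{e_k\}$ is any
$L^2(\mu)$-orthonormal basis of $E$, then by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:K}
K_E(\mu,z):=\sum_k|e_k(z)|^2=\max\{|P(z)|^2:\ P\in E,\ \|P\|_\mu\le1\}.
\end{equation}
For $E=\PP_n$ we write $K_n(\mu,z)$. This function is positive, and its reciprocal is the
\emph{Christoffel function} $\lambda_n(\mu,z)$:
$$
\frac1{\lambda_n(\mu,z)}=K_n(\mu,z)=\sum_{k=0}^n|p_k(\mu,z)|^2 .
$$

The following notion is due to Saff and Stylianopoulos \cite{SS}.

\begin{definition}
The measure $\mu_0$ is a \textbf{polynomially small (PS) perturbation} of $\mu_1$ if
$\mu_2\neq0$ and the numbers $\eps_n:=\|p_n(\mu_1,\cdot)\|_{\mu_2}$ tend to zero.
\end{definition}

Such a perturbation places no mass in $\Omega$; this is \cite[Proposition~1.2]{SS}.

\begin{proposition}\label{prop:supp}
For a PS perturbation, $S_0\cap\Omega=\emptyset$. In particular, $\Co(S_0)=\Co(S_1)$.
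\end{proposition}

In \cite{SS} this fact is derived from results of Ambroladze \cite{Am}, Widom \cite{Wi}
and Stahl and Totik \cite{StTo}, and it is then used in proving the main theorem. Our
proof of that theorem does not need it, and we recover it afterwards in a few lines.

Section~\ref{sec:main} contains the theorem, the one lemma on which it rests, and a
comparison with earlier arguments. The proofs are in Section~\ref{sec:proofs}.

\section{The main result on PS perturbations}\label{sec:main}

The quotients below are defined at $z=\infty$ by continuity.

\begin{theorem}\label{thm:main}
Let $\mu_0$ be a PS perturbation of $\mu_1$. Then, as $n\to\infty$:
\begin{itemize}
\item[(i)] $\gamma_n(\mu_1)/\gamma_n(\mu_0)\to1$;
\item[(ii)] $\|p_n(\mu_1,\cdot)-p_n(\mu_0,\cdot)\|_{\mu_0}\to0$;
\item[(iii)] $p_n(\mu_1,z)/p_n(\mu_0,z)\to1$ uniformly on compact subsets of
$\Cb\setminus\Co(S_0)$, and also on compact subsets of $\Omega$ if $p_n(\mu_0,\cdot)$ has
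no zeros in $\Co(S_0)\cap\Omega$ for all large $n$;
\item[(iv)] $\lambda_n(\mu_0,z)/\lambda_n(\mu_1,z)\to1$ uniformly on compact subsets of
$\Omega$.
\end{itemize}
\end{theorem}

This is \cite[Theorem~2.1]{SS}, except that (iv) is obtained there under the additional
hypothesis $\sum\eps_n^2<\infty$. That hypothesis already fails in the simplest case of
\cite[Proposition~1.3]{SS}.

\begin{example}
Let $\mu_1$ be arclength on the unit circle and $\mu_2$ area on the unit disk. Then
$p_n(\mu_1,z)=z^n/\sqrt{2\pi}$ and $\eps_n^2=1/(2n+2)$. Thus $\sum\eps_n^2=\infty$, but
Theorem~\ref{thm:main}\textup{(iv)} applies.
\end{example}

Our tool for both (iii) and (iv) is the following inequality.

\begin{lemma}\label{lem}
Let $\mu\in\{\mu_0,\mu_1\}$, and let $R$ be a rational function with $|R|\le1$ on the
support of $\mu$. If $P$ is a polynomial with $RP\in\PP_n$, then
$$
|P(z)|^2\le|R(z)|^{-2}\,\|P\|_\mu^2\,K_n(\mu,z),\qquad z\in\C,\quad R(z)\ne0 .
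$$
\end{lemma}

Besides $R=1$, we use three choices of $R$. Each replaces a separate part of the earlier
proof.

\emph{Powers of a fixed polynomial} give (iv). The argument in \cite{SS}, which follows
Saff, Stahl, Stylianopoulos and Totik \cite{SSST}, first shows that
$K_n(\mu_1,z)\to\infty$ and then estimates a truncated kernel polynomial in terms of two
auxiliary parameters; see \cite[Proposition~2.7 and Lemma~4.1]{SS}. It is that estimate
which calls for summability. Here the triangle inequality suffices.

\emph{A linear polynomial} gives (iii) outside the convex hull. The earlier proofs, in
\cite{SSST} and independently in Simanek \cite[Lemma~2.1 and Theorem~2.2]{Si}, write the
ratio as a quotient of two Cauchy transforms by a formula of Saff \cite{Sa}, and then
estimate both transforms. No integral representation is needed here.

\emph{The function $r/(t-a)$}, with Harnack's inequality, extends (iii) to $\Omega$. For
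this step \cite{SS} appeals to a normal family argument without giving details. We prove
the local bound that is required.

Several ingredients are not new. The identity \eqref{eq:id}, which gives (i) and (ii),
appears in the proof of \cite[Lemma~2.3]{SS}, and Runge's theorem is used in
\cite[Proposition~2.7]{SS}. Multiplying a trial polynomial by a factor that is small on
the support is a classical device. It underlies the theorems of Fej\'er \cite{Fe} and
Widom \cite{Wi} on zeros, and many estimates of Christoffel functions; see \cite{To} for
background.

\section{Proofs}\label{sec:proofs}

We quote only two results, both from textbooks; see \cite[Chapters 11 and 13]{Ru}.
\emph{Runge's theorem}: a function analytic near a compact set with connected complement
is a uniform limit of polynomials on that set. \emph{Harnack's inequality}, in the
following form: a sequence of non-negative harmonic functions in a disk that is bounded at
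one point is uniformly bounded on compact subsets of the disk.

\subsection{Proof of Lemma~\ref{lem}}
Apply \eqref{eq:K} to $RP\in\PP_n$ and use $\|RP\|_\mu\le\|P\|_\mu$. (At a pole of $R$
both sides of the asserted inequality are zero.)
\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Put $p_n:=p_n(\mu_1,\cdot)$ and $q_n:=p_n(\mu_0,\cdot)$. In (iii) and (iv) it is enough to
prove uniform convergence in a neighbourhood of each point. We work with finite $z$;
uniform estimates for the quotients pass to $z=\infty$ by continuity.

\medskip
\noindent\emph{Assertions \textup{(i)} and \textup{(ii)}.}
Let $\rho_n:=\gamma_n(\mu_1)/\gamma_n(\mu_0)$. Since $p_n-\rho_nq_n$ has degree less than
$n$, we have $\langle p_n,q_n\rangle_{\mu_0}=\rho_n$ and
$1=\rho_n\langle q_n,p_n\rangle_{\mu_1}\le\rho_n\|q_n\|_{\mu_1}\le\rho_n$. Also
$\|p_n\|_{\mu_0}^2=1+\eps_n^2$. Expanding the square gives
\begin{equation}\label{eq:id}
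\|p_n-q_n\|_{\mu_0}^2+2(\rho_n-1)=\eps_n^2 .
\end{equation}
Both terms on the left are non-negative. This proves (i) and (ii), and shows that
\begin{equation}\label{eq:L2}
\|p_n-q_n\|_{\mu_1}\le\|p_n-q_n\|_{\mu_0}\le\eps_n .
\end{equation}

\medskip
\noindent\emph{Assertion \textup{(iv)}.}
Let $a\in\Omega$. There is a polynomial $T$, of some degree $d\ge1$, such that $|T|\le1$
on $S_1$ and $V:=\{|T|>2\}$ is a neighbourhood of $a$. For $a=\infty$ take a small
multiple of $z$. Otherwise apply Runge's theorem on $(\Cb\setminus\Omega)\cup\{a\}$ to the
function equal to $0$ near $\Cb\setminus\Omega$ and to $3$ near $a$.

For $0\le k\le n$, Lemma~\ref{lem} with $R=T^{\lfloor k/d\rfloor}$, together with
\eqref{eq:L2}, gives
$$
|p_{n-k}(z)-q_{n-k}(z)|^2\le4^{-\lfloor k/d\rfloor}\,\eps_{n-k}^2\,K_n(\mu_1,z),
\qquad z\in V.
$$
The vectors $(q_j(z))_{j=0}^n$ and $(p_j(z))_{j=0}^n$ have squared lengths $K_n(\mu_0,z)$
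and $K_n(\mu_1,z)$. Hence, by the triangle inequality in $\C^{n+1}$,
$$
\left(\sqrt{\frac{K_n(\mu_0,z)}{K_n(\mu_1,z)}}-1\right)^2
\le\sum_{k=0}^n4^{-\lfloor k/d\rfloor}\,\eps_{n-k}^2,\qquad z\in V.
$$
The right-hand side tends to zero by dominated convergence, since $\eps_n\to0$ and
$\sum_k4^{-\lfloor k/d\rfloor}<\infty$. This proves (iv).

\medskip
\noindent\emph{Assertion \textup{(iii)} outside the convex hull.}
Every point of $\Cb\setminus\Co(S_0)$ lies outside some closed disk $\{|t-c|\le r\}$ that
contains $S_0$. Let $|z-c|>r$ and $n\ge1$. Apply Lemma~\ref{lem} with $R(t)=(t-c)/r$ to
all $P\in\PP_{n-1}$. By \eqref{eq:K} we get $K_{n-1}(\mu_0,z)\le|R(z)|^{-2}K_n(\mu_0,z)$,
that is,
\begin{equation}\label{eq:last}
|q_n(z)|^2\ge\bigl(1-|R(z)|^{-2}\bigr)K_n(\mu_0,z)>0 .
\end{equation}
Since $|p_n(z)-q_n(z)|^2\le\eps_n^2K_n(\mu_0,z)$ by \eqref{eq:K} and \eqref{eq:L2}, we
obtain
$$
\left|\frac{p_n(z)}{q_n(z)}-1\right|^2\le\frac{\eps_n^2}{1-r^2/|z-c|^2}.
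$$
This proves the first part of (iii).

\medskip
\noindent\emph{Assertion \textup{(iii)} in $\Omega$.}
By the additional hypothesis and \eqref{eq:last}, $q_n$ has no zeros in
$\Omega':=\Omega\setminus\{\infty\}$ for large $n$. We consider only these $n$, and all
kernels and inner products in this step refer to $\mu_1$. Put
$$
u_n:=\log\bigl(K_n/|q_n|^2\bigr)\quad\text{in }\Omega'.
$$
Then $u_n\ge0$, because $\|q_n\|_{\mu_1}\le1$. Moreover,
$|p_n/q_n-1|^2\le\eps_n^2\exp u_n$ by \eqref{eq:K} and \eqref{eq:L2}. A neighbourhood of
$\infty$ has already been treated, so it suffices to show that $\{u_n\}$ is locally
uniformly bounded in $\Omega'$.

For $a\in\Omega'$ let $r:=\dist(a,S_1)$ and $D_a:=\{|z-a|<r/2\}\subset\Omega'$. Let
$E:=\{P\in\PP_n:P(a)=0\}$, and let $f_n\in\PP_n$ be a unit vector orthogonal to the
hyperplane $E$, so that $K_n=K_E+|f_n|^2$. Lemma~\ref{lem} with $R(t)=r/(t-a)$ applies to
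all $P\in E$ and gives $K_E\le K_n/4$ in $D_a$. Therefore
$$
|f_n|^2\le K_n\le2|f_n|^2\quad\text{in }D_a .
$$
In particular $f_n$ has no zeros in $D_a$. Thus $h_n:=\log(2|f_n/q_n|^2)$ is harmonic
there, and
$$
0\le u_n\le h_n\le u_n+\log2\quad\text{in }D_a.
$$
By Harnack's inequality, if $\{u_n\}$ is bounded at one point of $D_a$, then it is
uniformly bounded on compact subsets of $D_a$.

It follows that the set of points at which $\{u_n\}$ is bounded is both open and closed in
$\Omega'$, and that the bound is locally uniform on this set. By \eqref{eq:last} and (iv),
the set contains $\C\setminus\Co(S_0)$. Since $\Omega'$ is connected, it is all of
$\Omega'$.
\qed

\subsection{Proof of Proposition~\ref{prop:supp}}
Let $a\in\Omega$, and take $T$, $d$ and $V$ as in the proof of (iv). That proof gives
$K_n(\mu_0,z)\ge\frac12K_n(\mu_1,z)$ on $V$ for large $n$. Lemma~\ref{lem} with $P=1$ and
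$R=T^{\lfloor n/d\rfloor}$ gives $K_n(\mu_1,z)\ge4^{\lfloor n/d\rfloor}/\mu_1(\C)$ on $V$.
Hence, for large $n$,
$$
n+1=\int K_n(\mu_0,z)\,d\mu_0(z)\ge4^{\lfloor n/d\rfloor}\,\frac{\mu_0(V)}{2\mu_1(\C)} .
$$
This forces $\mu_0(V)=0$, so $a\notin S_0$. Thus
$S_1\subset S_0\subset\Cb\setminus\Omega\subset\Co(S_1)$, and the two convex hulls agree.
\qed

\end{document}
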